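\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\artanh}{artanh}

\title{The statistical strength of the singlet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the largest Kullback--Leibler divergence from local realism that spin measurements on a singlet can produce, allowing any number of settings and any joint distribution of settings. It equals $0.066167\ldots$ bits, and it is attained by the chained Bell test with four settings per party. This solves, for the singlet, the problem of van Dam, Gill and Gr\"unwald of finding the best experiment on a given state. The same number is the least measurement dependence capacity of a local deterministic model of the singlet, so Hall's model is not optimal. Both results come from one explicit local model, a randomly rotated hemisphere with fifteen small cogs. We also show that the hemisphere is never the only optimal lawn in the spherical grasshopper problem with jump angle $\pi/n$.
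\end{abstract}

\section{Introduction}\label{sec:intro}

Alice and Bob share a singlet and measure spin along unit vectors $a,b\in\mathbb S^2$. If Bob reverses the sign of his result, their outcomes $i,j\in\{\pm1\}$ have distribution $P_{ab}(i,j)=(1+ij\,a\cdot b)/4$. An \textit{experiment} is a probability distribution $\nu$ for the pair of settings $(a,b)$, which need not be independent. Its \textit{statistical strength} is
\[
\str(\nu)=\inf_Q\int D(P_{ab}\,\|\,Q_{ab})\,\dd\nu(a,b),
\]
where $D$ is the Kullback--Leibler divergence and $Q$ ranges over local hidden variable models. This is the expected log-likelihood ratio per trial between quantum theory and the local model that fits it best.

Van Dam, Gill and Gr\"unwald \cite{DGG} introduced this quantity and asked for the best experiment on a given state, optimized over the settings, their number and their distribution. For the singlet they conjectured that it is the CHSH experiment \cite{CHSH}. Gill \cite[Section 5]{Gill} found numerically that the chained, or ladder, tests \cite{BC} do better, which left the optimum open. A second line of work asks how much information a hidden variable must carry about the settings in order to reproduce $P$ exactly. Barrett and Gisin \cite{BG} showed that one bit is enough. Hall's model \cite{Hall10,Hall11} needs at most $0.0663$ bits, the smallest value known \cite{FGHKG}. Hall and Branciard \cite{HB} found the minimum for the four CHSH setting pairs. In this article we show that, over all spin measurements, both problems have the answer
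\begin{equation}\label{eq:Dstar}
D_*=\sin^2\frac{\pi}{16}\,\log\Big(8\sin^2\frac{\pi}{16}\Big)+\cos^2\frac{\pi}{16}\,\log\Big(\frac87\cos^2\frac{\pi}{16}\Big).
\end{equation}

To see the difficulty, take Bell's model \cite{Bell}, in which each party reports whether their setting lies in a common random hemisphere. It is a best local fit to every chained test. With $N=2,3,4,5$ settings per party, these tests have strengths
\[
0.04627,\qquad 0.06400,\qquad 0.06617,\qquad 0.06372
\]
bits. The test with $N=4$ uses settings at angle $\pi/8$. However, the divergence from Bell's model peaks at a slightly larger angle, where it takes Hall's value $0.06629$. To close the gap we need a model that ties with the hemisphere at $\pi/8$, beats it just above $\pi/8$, and loses little elsewhere. Models of this kind are studied in the grasshopper problem \cite{KP}. There, cogged hemispheres beat the hemisphere at acute angles other than $\pi/n$ \cite{CGKP}, and were observed numerically to come very close to it at the angles $\pi/n$ \cite{LCKPG}. We construct cogs for which the tie is exact.

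Section \ref{sec:prelim} recalls the chained tests and analyzes Bell's model. Section \ref{sec:cogs} defines the cogged hemisphere and gives an exact formula for the derivative of its disagreement probability. Corollary \ref{cor:grasshopper} is the application to the grasshopper problem. Section \ref{sec:bounds} turns the formula into explicit inequalities. In Section \ref{sec:main} we prove that $D_*$ is the largest statistical strength (Theorem \ref{thm:main}) and the least measurement dependence capacity (Theorem \ref{thm:capacity}).

\section{Preliminaries}\label{sec:prelim}

From now on logarithms are natural. The decimals in the proofs are values of elementary functions at specified points and can be checked with a calculator.

A \textit{local model} consists of a random variable $\lambda$ and measurable response functions $A(a,\lambda),B(b,\lambda)\in\{\pm1\}$. We write $Q_{ab}$ for the joint distribution of the two responses. If $a$ and $b$ make an angle $\theta$, then the quantum outcomes disagree with probability $p(\theta)=\sin^2(\theta/2)$, while those of Bell's model disagree with probability $\theta/\pi$. Put
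\[
d(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q},\qquad h(\theta)=d\big(p(\theta),\theta/\pi\big),\qquad \theta_0=\frac\pi8 .
\]
Thus $D_*=h(\theta_0)$. If $Q_{ab}$ has uniform marginals and disagreement probability $q$, then $D(P_{ab}\|Q_{ab})=d(p(\theta),q)$.

The \textit{chained test} with $N\ge2$ settings uses points $e_0,\dots,e_{2N-1}$ spaced at angle $\pi/(2N)$ along a great circle. Alice has the even ones and Bob the odd ones. The distribution $\nu_N$ is uniform on the $2N-1$ consecutive pairs and the closing pair $(e_0,e_{2N-1})$. Its strength follows from the inequality of Braunstein and Caves \cite{BC}.

\begin{lemma}\label{lem:chain}
We have $\str(\nu_N)=h(\pi/(2N))$.
\end{lemma}

\begin{proof}
Call it an error if the outcomes disagree on a consecutive pair or agree on the closing pair. Under $P$ an error has probability $p(\pi/(2N))<1/(2N)$. Every assignment of signs to the $e_k$ makes an error on some pair, so under a local model an error has probability at least $1/(2N)$. The data processing inequality gives the lower bound, and Bell's model attains it.
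\end{proof}

We will compare other models with Bell's by means of the functions
\[
\Gamma(\theta)=\frac{1-p(\theta)}{\pi-\theta}-\frac{p(\theta)}{\theta},\qquad
\ell(\theta)=\log\cot\frac\theta2-\frac12\log\frac{\pi-\theta}{\theta}.
\]
They satisfy $h'=\Gamma-\ell\sin\theta$. Differentiating this identity gives, to six decimals,
\begin{equation}\label{eq:values}
\begin{aligned}
h(\theta_0)&=0.045863, & h'(\theta_0)&=0.007359, & h''(\theta_0)&=-0.332676,\\
h'''(\theta_0)&=1.108767, & \Gamma(\theta_0)&=0.253017, & \Gamma'(\theta_0)&=-0.182750.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:perturb}
If $0<\theta<\pi$ and $-\theta/20\le T\le(\pi-\theta)/20$, then
\[
d\big(p(\theta),(\theta+T)/\pi\big)\le h(\theta)+\Gamma(\theta)T+0.26\,T^2 .
\]
\end{lemma}

\begin{proof}
The left side is $h-p\log(1+T/\theta)-(1-p)\log(1-T/(\pi-\theta))$. Now use $-\log(1+y)\le-y+0.52y^2$ for $y\ge-1/20$, together with $p\le\theta^2/4$ and $1-p\le(\pi-\theta)^2/4$.
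\end{proof}

\begin{lemma}\label{lem:shape}
On $(0,\pi/2]$ we have $h''''\le0$, the function $\Gamma$ is concave, and $\Gamma'\ge-0.2314$. On $[\pi/4,\pi/2]$ we have $h\le0.0408$ and $0\le\Gamma\le0.182$.
\end{lemma}

\begin{proof}
Let $\alpha=\pi/2$ and $\theta=\alpha(1-\tau)$. Then $\ell=\artanh(\sin\alpha\tau)-\artanh\tau$ and $\Gamma=g/\alpha$, where $g=(\sin\alpha\tau-\tau)/(1-\tau^2)$. Moreover
\begin{equation}\label{eq:htt}
\frac{\dd^2h}{\dd\tau^2}=\alpha^2-\alpha^2\ell\sin\alpha\tau-\frac{\alpha\cos\alpha\tau}{1-\tau^2}-\frac{\dd g}{\dd\tau}.
\end{equation}
This is an even power series on $|\tau|<1$ with constant term $(\alpha-1)^2$. We claim that its coefficient of $\tau^{2n+2}$ is negative for every $n\ge0$.

The Taylor series of the secant gives $\ell=\sum\ell_n\tau^{2n+1}$, where
\[
(2n+1)\ell_n=2\big(1-3^{-2n-1}+5^{-2n-1}-\cdots\big)-1.
\]
Hence $\ell_0=0.5707\ldots$, $\ell_1=0.3126\ldots$, and $0.937<(2n+1)\ell_n<1$ for $n\ge1$. In particular $\ell_{n-1}\le1.83\,\ell_n$. The coefficient of $\tau^{2n+2}$ in $\alpha^2\ell\sin\alpha\tau$ is therefore an alternating sum with first term $\alpha^3\ell_n$, whose successive terms shrink by a factor of at most $1.83\,\alpha^2/6<0.753$. It exceeds $2.2$ for $n=0$ and $0.89/(2n+1)$ for $n\ge1$.

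Since $\cos\alpha=0$ and $\sin\alpha=1$, the coefficients of $\cos(\alpha\tau)/(1-\tau^2)$ and of $g$ are, up to sign, tails of the alternating series for $\cos\alpha$ and $\sin\alpha$. So the last two terms of \eqref{eq:htt} contribute at most $2\alpha^{2n+5}/(2n+4)!$. This is less than $0.8$ for $n=0$ and less than $0.2/(2n+1)$ for $n\ge1$, which proves the claim. It follows that $h''''\le0$ and $h\le(\alpha-1)^2\tau^2/2$.

The same tail bound gives, for $0\le\tau<1$,
\[
\frac{\dd^2g}{\dd\tau^2}\le\tau\Big(6\alpha-6-\alpha^3+\sum_{n\ge2}\frac{2n(2n+1)\alpha^{2n+3}}{(2n+3)!}\Big)\le\tau(-0.45+0.11).
\]
Thus $g$ is concave, $\dd g/\dd\tau\le\alpha-1$ and $0\le g\le(\alpha-1)\tau$. This yields the remaining assertions.
\end{proof}

\section{A hemisphere with fifteen cogs}\label{sec:cogs}

Suppose that a model has disagreement probability $q(\theta)$, with $q(\theta_0)=1/8$. The derivative of $d(p(\theta),q(\theta))$ at $\theta_0$ is $h'+(\pi q'-1)\Gamma$. For the divergence to peak at $\theta_0$ we therefore need $\pi q'(\theta_0)=\omega$, where
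\[
\eta=\frac{h'(\theta_0)}{\Gamma(\theta_0)}=0.029086\ldots,\qquad \omega=1-\eta .
\]
This dictates the size of the cogs. Set $S=\eta/32$, $C=1-S$ and $\Delta=4CS$. Then $\omega=C^2-30CS-31S^2$, and
\[
30CS=0.027243\ldots,\quad 31S^2<0.0000257,\quad 128\Delta<0.465,\quad 450CS+961S^2<0.41 .
\]

\begin{definition}\label{def:curve}
The \textit{cogged equator} is the closed curve in $\mathbb C\times\mathbb R=\mathbb R^3$ given by
\[
\gamma(s)=\big(Ce^{is}+Se^{31is},\ \sqrt\Delta\,\sin15s\big).
\]
\end{definition}

Write $u=t-s$, $\sigma=t+s$ and $\xi=\cos15\sigma$. Expanding the inner product gives
\begin{equation}\label{eq:F}
\gamma(s)\cdot\gamma(t)=F:=F_0(u)-\delta(u)\,\xi ,
\end{equation}
where
\[
F_0(u)=C^2\cos u+2CS\cos15u+S^2\cos31u,\qquad \delta(u)=\Delta\sin^28u .
\]
If $u$ is a multiple of $\theta_0$, then $F=\cos u$. Hence $\gamma$ lies on $\mathbb S^2$, and for every $s$ the points $\gamma(s+k\theta_0)$ form a regular $16$-gon on a great circle. In this respect $\gamma$ resembles the planar carousels of \cite{BMO}, which are traced by the vertices of a moving polygon. We also need
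\begin{align*}
J(u)&=-F_0'(u)=C^2\sin u+30CS\sin15u+31S^2\sin31u,\\
K(u)&=\delta'(u)+225\int_0^u\delta .
\end{align*}
The function $J$ is increasing on $[0,1]$, since $J'(u)\ge C^2\cos u-0.41$. The derivative $K'(u)=\Delta(112.5+15.5\cos16u)$ lies between $0$ and $0.465$.

\begin{lemma}\label{lem:curve}
For $0<t-s<\pi$ we have $\partial_sF>0>\partial_tF$. Consequently $\gamma$ is a smooth simple closed curve, and each circle of radius $\theta\in(0,\pi)$ centered on $\gamma$ meets it in exactly two points, transversally. The same holds for every smaller value of $S\ge0$.
\end{lemma}

\begin{proof}
The two quantities $\partial_sF$ and $-\partial_tF$ equal $J+\delta'\cos15\sigma\pm15\delta\sin15\sigma$. From $|\sin ku|\le k\sin u$ we get $J\ge(C^2-0.41)\sin u>0.58\sin u$, whereas
\[
\sqrt{\delta'^2+225\delta^2}\le16\Delta|\sin8u|\le0.465\sin u .
\]
This proves the inequalities, and in particular $\gamma'\ne0$. As $t$ moves from $s$ to $s+\pi$, or from $s$ to $s-\pi$, the distance from $\gamma(s)$ to $\gamma(t)$ therefore increases from $0$ to $\pi$ with nonzero derivative.
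\end{proof}

Let $L$ be the region to the left of $\gamma$. Since $\gamma(s+\pi)=-\gamma(s)$, the antipodal map preserves the oriented curve. It reverses the orientation of the sphere, so it exchanges the two sides of $\gamma$. In particular $L$ has area $2\pi$.

\begin{definition}
In the \textit{cogwheel model}, $\lambda$ is a uniformly random rotation, and each party answers $+1$ exactly when their setting lies in $\lambda L$. We write $q(\theta)$ for the probability of disagreement on settings at angle $\theta$.
\end{definition}

The marginals are uniform, $q$ is continuous, $q(0)=0$, and
\begin{equation}\label{eq:basic}
q(\pi-\theta)=1-q(\theta),\qquad q(\theta+\theta')\le q(\theta)+q(\theta')\quad\text{for }\theta+\theta'\le\pi .
\end{equation}
The inequality is the union bound for three points on a great circle.

\begin{prop}\label{prop:tie}
We have $q(\theta_0)=1/8$.
\end{prop}

\begin{proof}
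Let $L_\varepsilon$ be the region obtained when $S$ is replaced by $\varepsilon^2$, for $0\le\varepsilon\le\sqrt S$. Let $f_\varepsilon(a)$ be the fraction of the circle of radius $\theta_0$ about $a$ that lies in $L_\varepsilon$. If $a$ is on the boundary of $L_\varepsilon$, then the two crossing points of Lemma \ref{lem:curve} are the neighbors of $a$ in its $16$-gon. They are diametrically opposite on the circle, so $f_\varepsilon(a)=1/2$. By transversality, $f$ is jointly continuous in $(\varepsilon,a)$ at such points.

The disagreement probability is $1-\Phi(\varepsilon)/(2\pi)$, where $\Phi(\varepsilon)=\int_{L_\varepsilon}f_\varepsilon$. Averaging over circles is a symmetric operator, and all the regions have the same area. Hence
\[
\Phi(\varepsilon')-\Phi(\varepsilon)=\int_{\mathbb S^2}(\mathbf 1_{L_{\varepsilon'}}-\mathbf 1_{L_\varepsilon})(f_{\varepsilon'}+f_\varepsilon-1).
\]
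The first factor is supported in a strip of width $O(|\varepsilon'-\varepsilon|)$ around the boundary of $L_\varepsilon$. On that strip the second factor tends to zero uniformly as $\varepsilon'\to\varepsilon$. So $\Phi'=0$, and the disagreement probability is that of the hemisphere $L_0$.
\end{proof}

The spherical grasshopper problem \cite{KP} asks for the antipodal region, or \textit{lawn}, that minimizes the disagreement probability at a fixed angle. At the angle $\pi/n$ the minimum is $1/n$, and the hemisphere attains it \cite{KP,CGKP}. The next statement shows that the near-degeneracy seen in \cite{LCKPG} has an exact counterpart.

\begin{cor}\label{cor:grasshopper}
For every integer $n\ge2$ there is a one-parameter family of optimal lawns for the angle $\pi/n$ that are not hemispheres.
\end{cor}

\begin{proof}
Replace $15$ and $31$ in Definition \ref{def:curve} by $2n-1$ and $4n-1$. Then \eqref{eq:F} holds with these frequencies and $\delta=\Delta\sin^2nu$. The proof of Lemma \ref{lem:curve} requires only that $C^2-2(2n-1)^2CS-(4n-1)^2S^2>2n^2\Delta$, which is true for small $S$. The proof of Proposition \ref{prop:tie} then gives the value $1/n$. For $S>0$ the three coordinates of $\gamma$ are linearly independent, so $\gamma$ is not a great circle.
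\end{proof}

We return to $n=8$. By Lemma \ref{lem:curve}, for each $\theta\in(0,\pi)$ and $\xi\in[-1,1]$ there is a unique $u=u(\theta,\xi)\in(0,\pi)$ with
\begin{equation}\label{eq:level}
F_0(u)-\delta(u)\xi=\cos\theta .
\end{equation}
It is increasing in $\theta$, nonincreasing in $\xi$, and equal to $\theta$ when $\theta$ is a multiple of $\theta_0$. Below, $\E$ denotes expectation when $\xi$ is the cosine of a uniformly random angle.

\begin{prop}\label{prop:formula}
For $0<\theta<\pi$ we have $0<\pi q'(\theta)<1.187$ and
\begin{equation}\label{eq:formula}
\pi q'(\theta)\sin\theta=\E\big[J(u)+\xi K(u)\big],\qquad u=u(\theta,\xi).
\end{equation}
\end{prop}

\begin{proof}
Choose a uniformly random point $a$ and direction at $a$, and let $b$ be the point at distance $\theta$ in that direction. Then $q(\theta)=1-2\Pr(a\in L,\,b\in L)$. When $b$ is on $\gamma$, let $\psi$ be the counterclockwise angle from the tangent of $\gamma$ to the direction from $b$ toward $a$. The geodesic flow preserves the measure on unit tangent vectors, whose total mass is $8\pi^2$. Its signed flux out of $L$ is $\sin\psi\,\dd\psi\,\dd l$, where $l$ is arc length, as in Crofton's formula \cite{Santalo}.

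By Lemma \ref{lem:curve}, for $b=\gamma(s)$ the condition $a\in L$ describes a single interval of angles. It runs counterclockwise from the direction $\psi_1$ of the forward crossing point to the direction $\psi_2$ of the backward one, and $\cos\psi_1>0>\cos\psi_2$. Therefore
\begin{equation}\label{eq:crofton}
q'(\theta)=\frac1{4\pi^2}\int_0^{2\pi}(\cos\psi_1-\cos\psi_2)\,|\gamma'(s)|\,\dd s .
\end{equation}
The mean of $|\gamma'|^2$ is $C^2+450CS+961S^2<1.187^2$, which gives the first assertion.

The two cosines contribute equally to \eqref{eq:crofton}, because $F$ is invariant under $(s,t)\mapsto(-s,-t)$. At the forward point, $|\gamma'(s)|\cos\psi_1\sin\theta=\partial_sF=F_\sigma-F_u$. Along the level curve $F=\cos\theta$ we have $F_u\dd u+F_\sigma\dd\sigma=0$ and $2\,\dd s=\dd\sigma-\dd u$. Hence
\begin{align*}
2\oint\partial_sF\,\dd s=\oint(-F_u\,\dd\sigma-F_\sigma\,\dd u)
&=\oint(J+\delta'\xi)\,\dd\sigma-15\oint\delta(u)\sin15\sigma\,\dd u\\
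&=\oint(J+\xi K)\,\dd\sigma ,
\end{align*}
where the last step is an integration by parts. Since $\sigma$ runs through an interval of length $4\pi$, this proves \eqref{eq:formula}.
\end{proof}

At $\theta=\theta_0$ the right side of \eqref{eq:formula} is $J(\theta_0)=\omega\sin\theta_0$. So the model has the required slope.

\section{Bounds on the disagreement probability}\label{sec:bounds}

We now control $q'$ on both sides of $\theta_0$. Put $s_0=\sin\theta_0=0.38268\ldots$ and $c_0=\cos\theta_0=0.92387\ldots$.

First we rewrite \eqref{eq:level}. The function $F_0(u)$ is the real part of $e^{iu}(C+Se^{-16iu})^2$, and $|C+Se^{-16iu}|^2=1-\delta$. So $F_0=(1-\delta)\cos v$, where $v=u+2\arg(C+Se^{-16iu})$. The map $u\mapsto v$ fixes the multiples of $\theta_0$ and satisfies
\begin{equation}\label{eq:v}
\frac{\dd v}{\dd u}=\frac{\omega+15\delta}{1-\delta}\ge\omega,\qquad |v-u|\le2\arcsin(S/C)<0.0019 .
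\end{equation}
With $Z=\cos\theta+\xi$ and $\tilde\delta=\delta/(1-\delta)$, equation \eqref{eq:level} becomes
\begin{equation}\label{eq:Z}
\cos v-\cos\theta=\tilde\delta Z .
\end{equation}
Since $\sin^2z\le3|z|/4$, we have
\begin{equation}\label{eq:delta}
\tilde\delta\le0.00365\sin^2\big(8(u-\theta_0)\big)\le0.0219\,|u-\theta_0| .
\end{equation}

\begin{prop}\label{prop:right}
Let $\theta=\theta_0+x$. Then $\pi q'(\theta)\le\omega+1.2x$ for $0\le x\le0.09$, and $\pi q'(\theta)\le1.067$ for $0.09\le x\le\theta_0$.
\end{prop}

\begin{proof}
The function $K(u)$ is nonincreasing in $\xi$ and $\E\xi=0$, so $\E[\xi K(u)]\le0$. Thus $\pi q'\sin\theta\le\E J(u)$. Both $u$ and $v$ lie in $[\theta_0,2\theta_0]$. If $v>\theta$, then \eqref{eq:Z} gives $(v-\theta)\sin\theta\le\tilde\delta(1-\cos\theta)$. So in every case $v\le\theta+\tilde\delta\tan(\theta/2)$.

For $x\ge0.09$ this and \eqref{eq:v} give $u\le\theta+0.0035$, and hence $J(u)\le\sin\theta+0.0308$. As $\sin\theta>0.464$, the second bound follows.

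For $x\le0.09$ we have $\tan(\theta/2)<1/4$. Then \eqref{eq:v} and \eqref{eq:delta} give $\omega(u-\theta_0)\le x+0.0055(u-\theta_0)$, so $u\le\theta_0+y$ with $y=1.036x$. Since $J$ is increasing,
\begin{align*}
(\pi q'-\omega)\sin\theta\le{}&C^2\big(\sin(\theta_0+y)-\sin\theta\big)+30CS\big(\sin\theta+\sin(15y-\theta_0)\big)\\
&+31S^2\big(\sin\theta+\sin(31y-\theta_0)\big).
\end{align*}
The first term is at most $0.036c_0x$ and the third at most $0.001x$. For $z=15y\le1.4$,
\[
\sin\theta+\sin(z-\theta_0)\le c_0(x+z)+s_0z^2/2-c_0z^3/7 .
\]
The total is at most $x(0.451+1.26x-13.4x^2)$. On the other hand $1.2\sin\theta\ge0.459+1.108x-0.3x^2$. The difference $0.008-0.152x+13.1x^2$ has negative discriminant, which proves the first bound.
\end{proof}

To the left of $\theta_0$ a bound that is uniform in $\xi$ is too weak, and we have to average. The next lemma describes how $u$ varies with $\xi$.

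\begin{lemma}\label{lem:spread}
Let $\theta=\theta_0-X$ with $0<X\le0.215$, and let $u_*$ be the value of $u$ at $Z=0$. Then $u_*\ge\theta_0-1.03X$ and $|u-u_*|\le w|Z|$, where
\[
w=\begin{cases}1.04X^2&\text{if }X\le0.1,\\ 0.14X&\text{if }X>0.1.\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Z} we have $v(u_*)=\theta$, so the first claim follows from \eqref{eq:v} and $1/\omega<1.03$. Both $u$ and $v$ lie in $(0,\theta_0)$. Let $\mu=(\sin\theta+\sin v)/2$. Concavity of the sine gives $|\cos v-\cos\theta|\ge\mu|v-\theta|$, and therefore
\begin{equation}\label{eq:spread}
|u-u_*|\le\frac{\tilde\delta}{\omega\mu}\,|Z| .
\end{equation}
Equation \eqref{eq:Z} also gives $\sin^2v\ge\sin^2\theta-4\tilde\delta$. Hence
\[
\mu\ge\mu_0(X):=\tfrac12\Big(\sin\theta+\sqrt{\sin^2\theta-0.0146}\Big)\qquad\text{and}\qquad \mu\ge\sin\theta-\tilde\delta/\mu .
\]
The function $\mu_0$ is concave and decreasing, so $X\mu_0(X)$ is concave. It exceeds $0.0275$ at $X=0.1$ and at $X=0.215$. Between these values, $\tilde\delta/(\omega\mu)\le0.00365X/(0.0275\,\omega)<0.14X$.

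Now let $X\le0.1$, so that $\mu\ge0.275$, and write $Y=\theta_0-u$. From \eqref{eq:delta}, \eqref{eq:spread} and $|Z|\le2$ we obtain $Y\le1.03X+0.1641Y$, so $8Y\le9.86X$. The inequality $\sin^2z\le z^2/(1+z^2/3)$ now gives
\[
\tilde\delta\le\frac{0.355X^2}{1+32X^2},\qquad \mu\ge0.3826-0.924X-1.49X^2 .
\]
Here we used $\sin\theta\ge s_0-c_0X-s_0X^2/2$. It follows that
\[
(1+32X^2)\mu\ge0.3826-0.924X+7.3X^2\ge0.353,
\]
and so $\tilde\delta/(\omega\mu)\le1.04X^2$.
\end{proof}

\begin{prop}\label{prop:left}
Let $\theta=\theta_0-X$ with $0<X\le0.215$. Then $\pi q'(\theta)\ge\omega-1.27X$.
\end{prop}

\begin{proof}
Write $Z_+$ and $Z_-$ for the positive and negative parts of $Z$. Direct integration gives $\E Z_-=(\sin\theta-\theta\cos\theta)/\pi$ and $\E Z_+=\cos\theta+\E Z_-$. The latter decreases with $\theta$. It is always at most $1$, and at most $0.961$ when $X\le0.1$. Splitting according to the sign of $\xi$, we also get
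\[
\E(\xi Z)_+\le\frac14+\frac{\cos\theta}{\pi}+\E Z_-\le\frac14+\frac1\pi .
\]
Since $(u-u_*)Z\le0$ and $0<K'<0.465$, Lemma \ref{lem:spread} yields
\[
-\E[\xi K(u)]=\E\big[\xi\,(K(u_*)-K(u))\big]\le0.465\,w\,\E(\xi Z)_+\le0.265\,w .
\]
The lemma also gives $u\ge\theta_0-Y_1$, where $Y_1=1.03X+wZ_+$ lies in $[X,0.282]$. As $J$ is increasing, \eqref{eq:formula} implies
\begin{equation}\label{eq:R}
(\omega-\pi q')\sin\theta\le\E R(Y_1)+0.265\,w,
\end{equation}
where $R(Y)=\omega\sin\theta-J(\theta_0-Y)$. Explicitly,
\begin{align*}
R(Y)={}&C^2\big(\sin\theta-\sin(\theta_0-Y)\big)+30CS\big(\sin(\theta_0+15Y)-\sin\theta\big)\\
&+31S^2\big(\sin(\theta_0+31Y)-\sin\theta\big).
\end{align*}
We must show that the right side of \eqref{eq:R} is at most $1.27X\sin\theta$.

Suppose first that $X\le0.1$. Then $Y_1\le0.124$ and $\E Y_1\le1.03X+X^2$. The first term of $R(Y_1)$ is at most $C^2\cos(\theta_0-0.112)(Y_1-X)\le0.96(Y_1-X)$. The second is nonnegative, and the third has mean at most $0.001X$. The function $0.96Y+0.02725\sin(\theta_0+15Y)$ is increasing and concave on $[0,0.124]$. By Jensen's inequality, the right side of \eqref{eq:R} is at most
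\begin{equation}\label{eq:near}
0.96(0.03X+X^2)+0.02725\big(\sin(\theta_0+z)-\sin\theta\big)+0.001X+0.276X^2,
\end{equation}
where $z=15.45X+15X^2\le1.7$. The Taylor series of sine and cosine give
\[
\sin(\theta_0+z)\le s_0+c_0z-s_0z^2/2-z^3(0.1539-0.03z).
\]
We have $z^2\ge238.7X^2+463X^3$ and
\[
z^3(0.1539-0.03z)\ge X^3(3687+10740X)(0.1539-0.51X)\ge489X^3 .
\]
Thus $\sin(\theta_0+z)-\sin\theta\le15.198X-31.62X^2-577X^3$, and \eqref{eq:near} is at most $X(0.444+0.375X-15.7X^2)$. On the other hand $1.27\sin\theta\ge0.486-1.174X-0.25X^2$. The difference $0.042-1.549X+15.45X^2$ has negative discriminant, which settles this case.

Suppose next that $X>0.1$. Then $\E Y_1\le1.17X$ and $\theta_0+15Y_1<3\pi/2$. On $[0,3\pi/2]$ the sine lies below its tangent at $2\pi/3$, so $\sin(\theta_0+15Y_1)\le1.717-7.5Y_1$. Hence
\[
R(Y_1)\le Y_1-X+30CS\,(1.717-7.5Y_1-\sin\theta)+0.0001,
\]
and the right side of \eqref{eq:R} is at most $0.047-0.03X-0.027\sin\theta$. It remains to check that $(1.27X+0.027)\sin\theta+0.03X\ge0.047$. The left side is concave in $X$, and it exceeds $0.0474$ at $X=0.1$ and at $X=0.215$.
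\end{proof}

\section{The strongest experiment and the least measurement dependence}\label{sec:main}

\begin{theorem}\label{thm:main}
The cogwheel model satisfies $D(P_{ab}\|Q_{ab})\le D_*$ for all $a,b\in\mathbb S^2$, with equality exactly when $a$ and $b$ make an angle of $\pi/8$ or $7\pi/8$. Consequently
\[
\max_\nu\str(\nu)=D_* .
\]
The maximum is attained by the chained test with four settings per party, and every optimal experiment is concentrated on pairs at these two angles.
\end{theorem}

\begin{proof}
The statements about experiments follow from the first statement and Lemma \ref{lem:chain}. Proposition \ref{prop:tie} gives equality at $\theta_0$, and the divergence vanishes at $\theta=0$. By the symmetry in \eqref{eq:basic}, it remains to prove that $d(p(\theta),q(\theta))<D_*$ for $\theta\in(0,\pi/2]$ with $\theta\ne\theta_0$.

Let $T(\theta)=\pi q(\theta)-\theta$ and $x=\theta-\theta_0$, so that $T(\theta_0)=0$. Integrating Propositions \ref{prop:right} and \ref{prop:left} gives $T\le\overline T$, where
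\[
\overline T=\begin{cases}
-\eta x+0.635x^2&\text{if }-\theta_0<x\le0,\\
-\eta x+0.6x^2&\text{if }0\le x\le0.09,\\
0.00225+0.067(x-0.09)&\text{if }0.09<x\le\theta_0 .
\end{cases}
\]
For $x<-0.215$ we use Proposition \ref{prop:formula} instead, which gives $T\le0.187\,\theta<0.034<\overline T$.

Since $q$ is increasing and subadditive with $q(\pi)=1$, we have $q(\theta)\ge1/\lceil\pi/\theta\rceil\ge\theta/(\pi+\theta)$. For $\theta\le\pi/4$ this is at least $\theta^2/4\ge p(\theta)$. In this range the divergence can therefore only grow when $T$ is replaced by $\overline T$. The value $\overline T$ satisfies the hypothesis of Lemma \ref{lem:perturb}, and by Lemma \ref{lem:shape} the function $h$ lies below its cubic Taylor polynomial. So for $\theta\le\pi/4$,
\begin{equation}\label{eq:master}
d(p,q)-D_*\le h'(\theta_0)x+\tfrac12h''(\theta_0)x^2+\tfrac16h'''(\theta_0)x^3+\Gamma(\theta)\overline T+0.26\,\overline T^{\,2}.
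\end{equation}

Suppose first that $x\le0.09$. Write $\overline T=-\eta x+kx^2$ and $\Gamma(\theta)=\Gamma(\theta_0)-mx$. The linear terms in \eqref{eq:master} cancel by the choice of $\eta$. What is left is $x^2$ times
\[
\tfrac12h''(\theta_0)+k\,\Gamma(\theta_0)+\tfrac16h'''(\theta_0)x+m(\eta-kx)+0.26(\eta-kx)^2 .
\]
For $x<0$ we have $k=0.635$, and $m\le0.18275$ by concavity of $\Gamma$. By \eqref{eq:values} the expression is at most $-0.0001-0.059|x|+0.105x^2$, which is negative for $|x|\le\theta_0$. For $0<x\le0.09$ we have $k=0.6$, $0.1827\le m\le0.2314$ and $|\eta-kx|\le\eta$. The expression is then at most $-0.0075+0.076x<0$.

Suppose next that $0.09<x\le\theta_0$. Concavity gives $\Gamma(\theta)\le0.237$, so the right side of \eqref{eq:master} is at most
\[
0.00736x-0.16633x^2+0.1848x^3+0.237\,\overline T+0.26\,\overline T^{\,2}.
\]
This cubic in $x$ is less than $-10^{-5}$ at $x=0.09$. Since $\overline T\le0.023$, its derivative is at most $0.0241-0.3326x+0.5544x^2$. That quadratic is convex and negative at both $0.09$ and $\theta_0$, so the cubic stays negative.

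Finally let $\pi/4\le\theta\le\pi/2$. We have shown that $T\le0.023$ on $[\theta_0,2\theta_0]$. By \eqref{eq:basic} and Proposition \ref{prop:tie} we have $T(\theta'+\theta_0)\le T(\theta')$, so the same bound holds on $[\theta_0,\pi]$. Since $T(\theta)=-T(\pi-\theta)$, we get $|T(\theta)|\le0.023$. Lemmas \ref{lem:perturb} and \ref{lem:shape} now give
\[
d(p,q)\le0.0408+0.182\cdot0.023+0.26\cdot0.023^2<0.0452<D_* .\qedhere
\]
\end{proof}

\begin{remark}
The bound extends to all two-outcome POVMs and to all mixtures of maximally entangled two-qubit states. A two-outcome qubit POVM is a mixture of spin measurements and constant answers, and the cogwheel model is exact when one party gives a constant answer. A maximally entangled state differs from the singlet by a rotation of Bob's settings. Mixing the corresponding models and using joint convexity of $D$ gives the claim.
\end{remark}

A \textit{measurement-dependent model} of the singlet has response functions $A(a,\lambda)$ and $B(b,\lambda)$ as before. The distribution $\rho_{ab}$ of $\lambda$ may now depend on the settings, and the responses must have distribution exactly $P_{ab}$. Following Hall \cite{Hall11}, its \textit{capacity} is $\sup_\nu I_\nu$, where $I_\nu$ is the mutual information between $\lambda$ and a pair of settings drawn from $\nu$. The passage between divergence and mutual information in the next proof is known, see \cite{Grudka}. Applied to Bell's model, the reweighting below produces Hall's model.

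\begin{theorem}\label{thm:capacity}
The least capacity of a measurement-dependent model of the singlet is $D_*$. It is strictly smaller than the capacity $\max_\theta h(\theta)$ of Hall's model.
\end{theorem}

\begin{proof}
Given such a model, let $\bar\rho=\int\rho_{ab}\,\dd\nu_4$. The distribution $\bar\rho$ and the response functions form a local model $Q$. By data processing and Lemma \ref{lem:chain},
\[
I_{\nu_4}=\int D(\rho_{ab}\|\bar\rho)\,\dd\nu_4\ge\int D(P_{ab}\|Q_{ab})\,\dd\nu_4\ge D_* .
\]

Conversely, let $Q$ be the cogwheel model and $\rho$ the uniform distribution on rotations. Define $\rho_{ab}$ by the density $P_{ab}(i,j)/Q_{ab}(i,j)$ with respect to $\rho$, where $i=A(a,\lambda)$ and $j=B(b,\lambda)$. Under $\rho_{ab}$ the responses have distribution $P_{ab}$. For every $\nu$, Theorem \ref{thm:main} gives
\[
I_\nu\le\int D(\rho_{ab}\|\rho)\,\dd\nu=\int D(P_{ab}\|Q_{ab})\,\dd\nu\le D_* .
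\]
The last assertion holds because $h'(\theta_0)\ne0$.
\end{proof}

\textbf{Remaining questions.} Our results do not cover general POVMs with three or more outcomes, and we do not know whether these can exceed $D_*$ on a singlet. We also do not know whether a partially entangled pair of qubits can exceed it, although Gill's computations \cite{Gill} indicate that this does not happen for chained tests. Finally, Theorem \ref{thm:capacity} allows any dependence between $\lambda$ and the settings. Hall and Branciard \cite{HB} also consider causal models, in which the settings are conditionally independent given $\lambda$. It would be interesting to find the least information needed by such a model for all spin measurements.

\end{document}
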